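\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\vt}{\vartheta}
\newcommand{\G}{\mathcal G}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Orthogonal Polynomials on the Unit Circle Satisfying an Equation
of Hypergeometric Type in Infinitely Many Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all positive measures of infinite support on the unit circle
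whose monic orthogonal polynomials satisfy
\[
 A_n(z)\Phi_n''(z)+B_n(z)\Phi_n'(z)+C_n\Phi_n(z)=0
\]
for infinitely many $n$, where $A_n\not\equiv0$, $\deg A_n\le2$,
$\deg B_n\le1$ and $C_n\in\C$. Nothing is assumed about the set of degrees,
the zeros of $A_n$, or the dependence of the coefficients on $n$. The
solutions are the rotated circular hypergeometric measures and three
families of Bernstein--Szeg\H{o} measures. When the equation holds in all
large degrees, we also solve the problem for quasi-definite Hermitian
functionals. One further family appears, but every finite signed measure
of total mass one that occurs is positive.
\end{abstract}

\section{Introduction}

Bochner's theorem~\cite{Bochner} describes the orthogonal polynomials on
the real line that are eigenfunctions of a second-order differential
operator. For orthogonal polynomials on the unit circle (OPUC), a fixed
operator of any order admits only the Lebesgue measure; see Gr\"unbaum and
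Vel\'azquez~\cite{GV} and Borrego-Morell~\cite[Theorem~2]{BM2}. The
coefficients must therefore be allowed to vary with the degree, which
leads to the equation
\begin{equation}\label{eq:DE}
 A_n\Phi_n''+B_n\Phi_n'+C_n\Phi_n=0,\qquad
 A_n\not\equiv0,\quad \deg A_n\le2,\quad \deg B_n\le1,\quad C_n\in\C.
\end{equation}
We say that $\Phi_n$ is \emph{of hypergeometric type} if it satisfies some
equation of this form.

The basic example comes from the biorthogonal system of
Askey~\cite{Askey}, whose positive specialization was studied by Sri
Ranga~\cite{SR}. Borrego-Morell and Sri Ranga~\cite{BSR} considered
\eqref{eq:DE} with a varying leading coefficient, obtained conditional
results for its normal forms, and formulated conjectures on its solutions.

The closest earlier result is the classification of
Borrego-Morell~\cite[Theorem~2.3 and Remark~2.4]{BM1}. It assumes that the
measure is positive, that \eqref{eq:DE} holds for all large $n$, and that
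$A_n$ is independent of $n$ and equal to $1$, $z$, $z(1-z)$ or $z^2$. The
measures found there are the Lebesgue measure, those with weight
$|z^m-a|^{-2}$, and the circular hypergeometric measures. The case of
signed measures is left open in \cite[Section~4]{BM1}. The
sequel~\cite{BM2} transfers this classification to Laurent polynomials and
constructs families of order three.

Our main result, Theorem~\ref{thm:positive}, removes every restriction on
$A_n$ and requires the equation only on an infinite set of degrees, however
sparse. No finite set would suffice, since it leaves all later Verblunsky
coefficients free. Theorem~\ref{thm:qd} removes positivity, again for
arbitrary $A_n$, when the equation holds in all large degrees.
Corollary~\ref{cor:signed} then answers the question on signed measures.

The proofs in~\cite{BM1} compare equations in consecutive degrees, which
is impossible on a sparse set. We study instead the Bernstein--Szeg\H{o}
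approximations of the measure. The Liouville--Green
approximation~\cite{Olver} and the monotonicity argument behind Hille's
Green transform~\cite{Hille} show that their weak limit is piecewise
regular. From this we deduce that the measure is semiclassical, and we
identify it by means of the functions of the second kind. The differential
system used in the last step is a known tool for semiclassical OPUC;
see~\cite{BR,IW,Magnus}. We derive the form of it that we need.

Section~\ref{sec:prelim} fixes the notation and states the results.
Section~\ref{sec:proofs} contains the proofs. Subsections~\ref{ss:finite}
and~\ref{ss:gauss} are algebraic and serve both theorems, while
Subsections~\ref{ss:positive} and~\ref{ss:qd} treat the positive and the
quasi-definite case. Section~\ref{sec:remarks} records what remains open.

\section{Preliminaries and statement of the results}\label{sec:prelim}

Let $\D$ be the open unit disk and $\T$ its boundary. We write
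$f_*(z)=\overline{f(1/\bar z)}$ and $\vt=z\,d/dz$. The rising and falling
factorials are $(x)_k$ and $\ff{x}{k}$.

By a \emph{functional} we mean a linear functional $u$ on $\C[z,z^{-1}]$
with $u(1)=1$ that is Hermitian, $u(f_*)=\overline{u(f)}$, and
quasi-definite, $\det(u(z^{j-k}))_{j,k=0}^N\ne0$ for all $N$. Its monic
orthogonal polynomials $\Phi_n$, and $\Phi_n^*=z^n(\Phi_n)_*$, satisfy
\begin{equation}\label{eq:orth}
 u(z^{-k}\Phi_n)=u(z^{-k-1}\Phi_n^*)=0\quad(0\le k<n),\qquad
 u(z^{-n}\Phi_n)=u(\Phi_n^*)=h_n,
\end{equation}
where $h_n=\prod_{k=1}^n(1-|\delta_k|^2)\ne0$ and $\delta_k=\Phi_k(0)$.
The numbers $-\overline{\delta_k}$ are the Verblunsky coefficients. The
Szeg\H{o} recurrence and its inverse are
\begin{equation}\label{eq:szego}
 \Phi_{n+1}=z\Phi_n+\delta_{n+1}\Phi_n^*,\qquad
 (1-|\delta_n|^2)z\Phi_{n-1}=\Phi_n-\delta_n\Phi_n^*.
\end{equation}
Every sequence with $|\delta_n|\ne1$ arises from exactly one functional.
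By \eqref{eq:szego}, $\Phi_n$ determines its predecessors and is coprime
to $\Phi_n^*$. If $z^{n-m}$ divides $\Phi_n$, then $\delta_k=0$ for
$m<k\le n$. If $\Phi_n$ has at most two nonzero coefficients, then at most
one of $\delta_1,\dots,\delta_n$ is nonzero.

We say that $u$ is of \emph{finite type} if $\delta_n=0$ for all large
$n$, and of \emph{infinite type} otherwise. In the first case
$\Phi_n=z^{n-m}Q$ for $n\ge m=\deg Q$, with $Q(0)\ne0$. Then
\eqref{eq:orth} gives
\begin{equation}\label{eq:core}
 QQ_*\,u=h_m\,u_{\rm Leb},
\end{equation}
where $u_{\rm Leb}$ is integration against $d\varphi/2\pi$,
$z=e^{i\varphi}$.

When $u$ is given by a positive probability measure $\mu$ of infinite
support on $\T$, we use the following facts from
\cite[Chapters~1 and~2]{Simon}.
\begin{enumerate}
\item[(P1)] The zeros of $\Phi_n$ lie in $\D$, and the probability measures
$d\mu_n=h_n|\Phi_n^*|^{-2}d\varphi/2\pi$ converge weakly to $\mu$. If $Q$
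is monic of degree $m$ with all zeros in $\D$, the weight $|Q|^{-2}$ has
$\Phi_n=z^{n-m}Q$ for $n\ge m$.
\item[(P2)] If $h=\lim h_n>0$, then $\Phi_n^*$ converges locally uniformly
in $\D$ to a zero-free function $f$, and the absolutely continuous part of
$\mu$ is $h|f|^{-2}d\varphi/2\pi$ (Szeg\H{o}'s theorem).
\item[(P3)] For $\omega\in\T$,
\[
 \frac{|\Phi_n(\omega)|^2}{h_n}
 \Bigl(2\re\frac{\vt\Phi_n(\omega)}{\Phi_n(\omega)}-n\Bigr)
 =\sum_{k<n}\frac{|\Phi_k(\omega)|^2}{h_k}\le\frac1{\mu(\{\omega\})}.
\]
\end{enumerate}

The operators in \eqref{eq:DE} are exactly the second-order operators
\begin{equation}\label{eq:L}
 L_n=\pi_0(\vt)+z^{-1}\pi_1(\vt)+z^{-2}\pi_2(\vt),\qquad
 \deg\pi_j\le2,\quad \pi_1(0)=\pi_2(0)=\pi_2(1)=0.
\end{equation}
If $L_n\Phi_n=0$, then $\pi_0(n)=0$, and the order of vanishing of
$\Phi_n$ at the origin is a root of the last nonzero $\pi_j$. We shall
often meet the Gauss operator
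\[
 \G_n(s,t,\zeta)=(\vt-n)(\vt+t)-\zeta z^{-1}\vt(\vt-n-s),
\]
whose leading coefficient is $A_n=z(z-\zeta)$. It annihilates a monic
polynomial $\sum_{k\le n}a_{n,k}z^k$ if and only if
\begin{equation}\label{eq:rec}
 (n-k)(k+t)a_{n,k}=\zeta(k+1)(n+s-k-1)a_{n,k+1},\qquad0\le k<n.
\end{equation}
For fixed $s,t,k$, large $n$ and $\zeta\ne0$, this gives
\begin{equation}\label{eq:ends}
 a_{n,n-k}=\zeta^k\frac{(s)_k}{k!}\frac{\ff nk}{\ff{(n+t-1)}{k}},\qquad
 a_{n,k}=a_{n,0}\,\zeta^{-k}\frac{(t)_k}{k!}\frac{\ff nk}{\ff{(n+s-1)}{k}}.
\end{equation}
If $t\notin\{0,-1,-2,\dots\}$, the only monic solution of degree $n$ is
\[
 P_n(z;s,t,\zeta)=\sum_{k=0}^n\binom nk
 \frac{(t)_k(s)_{n-k}}{(t)_n}\,\zeta^{n-k}z^k.
\]

\subsection{Statement of the results}

For $\re q>-\frac12$ and $\zeta\in\T$, let $\nu_{q,\zeta}$ be the
probability measure proportional to $|(1-\bar\zeta z)^q|^2d\varphi$. It is
a rotation of the circular hypergeometric measure $\nu_q$ of~\cite{BM1}.
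Its polynomials and moments are~\cite{SR,BM1}
\begin{equation}\label{eq:circular}
 \Phi_n=P_n(z;\bar q,q+1,\zeta),\qquad
 u(z^k)=\zeta^k\frac{(-\bar q)_k}{(q+1)_k}\quad(k\ge0).
\end{equation}
The Szeg\H{o} recurrence and the orthogonality relations for
\eqref{eq:circular} are rational identities in $q,\bar q$, so they persist
whenever $q$ is not a negative integer. Since $|\delta_n|=|q|/|q+n|$,
these formulas define a functional exactly when $2\re q$ is not a negative
integer.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\hline
Family & $\Phi_n$ for large $n$ & Parameters & Operator $L_n$\\
\hline
I & $z^{n-m}(z-a)^m$ & $m\ge0$, $a\ne0$ & $\G_n(-m,1,a)$\\
II & $z^{n-m}(z^m-a)$ & $m\ge2$, $a\ne0$ & $(\vt-n)(\vt-n+m)$\\
III & $z^{n-2}(z-a)(z-b)$ & $ab\ne0$, $a\ne\pm b$ & \eqref{eq:III}\\
IV & $P_n(z;\bar q,q+1,\zeta)$ &
 $|\zeta|=1$, $q\ne0$, $2\re q\ne-1,-2,\dots$ & $\G_n(\bar q,q+1,\zeta)$\\
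V & $z^n+c_nz^{n-1}+\delta_n$ & $\delta_n\ne0$ &
 $\G_n\bigl(-1,0,\frac{1-n}{n}c_n\bigr)$\\
\hline
\end{tabular}
\caption{The five families. Family V contains no positive measure.}
\label{tab:main}
\end{table}

The operator for family III is
\begin{equation}\label{eq:III}
\begin{gathered}
 (\vt-n)\bigl(\kappa_n(\vt-n+1)+4nab\bigr)-2ab(a+b)z^{-1}\vt(\vt-n+2),\\
 \kappa_n=(a+b)^2-n(a-b)^2.
\end{gathered}
\end{equation}
In every row, $L_n\Phi_n=0$ follows from \eqref{eq:rec} or by direct
substitution.

\begin{theorem}[Positive measures]\label{thm:positive}
For a positive probability measure $\mu$ of infinite support on $\T$, the
following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\Phi_n$ is of hypergeometric type for infinitely
many $n$.
\item[\textup{(b)}] $\Phi_n$ is of hypergeometric type for all large $n$.
\item[\textup{(c)}] Either $\mu=\nu_{q,\zeta}$ with $\re q>-\frac12$ and
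$\zeta\in\T$, or $d\mu$ is proportional to $|Q|^{-2}d\varphi$, where $Q$
is one of
\[
 (z-a)^m,\qquad z^m-a,\qquad (z-a)(z-b)\qquad(m\ge1,\ a,b\in\D).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Quasi-definite functionals]\label{thm:qd}
The polynomials $\Phi_n$ of a functional $u$ are of hypergeometric type
for all large $n$ if and only if they belong to one of the families in
Table~\ref{tab:main}. Family~V consists of the functionals of infinite type
such that $Tu=u_{\rm Leb}$ for some $T=\tau z+\tau_0+\bar\tau z^{-1}$ with
$\tau_0\in\mathbb R$.
\end{theorem}

The solutions of $Tu=u_{\rm Leb}$ were analysed, as inverse polynomial
modifications, by Cantero, Moral and Vel\'azquez~\cite{CMV}. An explicit
member of family V is
\[
 u(z^k)=2|k|+1,\qquad \Phi_n=z^n-\frac{n+1}{n}z^{n-1}-\frac1n\quad(n\ge1).
\]

\begin{corollary}[Signed measures]\label{cor:signed}
Let $\mu$ be a finite real signed measure on $\T$ that is quasi-definite
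and has $\mu(\T)=1$. If $\Phi_n$ is of hypergeometric type for all large
$n$, then $\mu$ is positive, and hence is listed in
Theorem~\ref{thm:positive}.
\end{corollary}

\subsection{Comparison with the canonical classification}

An affine map that brings a fixed leading coefficient to canonical form
usually moves the unit circle. Consequently the four canonical cases
of~\cite{BM1} do not exhaust the problem, even when $A_n$ is fixed and the
equation is imposed in every degree. Exactly two weights must be added.

\begin{corollary}[Fixed leading coefficient]\label{cor:fixed}
The positive probability measures of infinite support for which
\eqref{eq:DE} holds for every $n\ge1$, with $A_n$ independent of $n$, are
the measures $\nu_{q,\zeta}$ and those with weight proportional to
\[
 |z^m-a|^{-2}\quad(m\ge1),\qquad |z-a|^{-4},\qquad |z-a|^{-6}
 \qquad(0<|a|<1).
\]
For the last two weights, $A_n$ is a constant multiple of $z(z-a)$.
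\end{corollary}

\section{Proof of the results}\label{sec:proofs}

A sequence of rational functions, or of matrices of rational functions, is
called \emph{tame} if the degrees of the numerators and denominators are
bounded. Their coefficients may be unbounded. Since $\Phi_n$ and
$\Phi_n^*$ are coprime,
\begin{equation}\label{eq:indep}
 p_n\Phi_n+r_n\Phi_n^*=0\ \text{ with $(p_n),(r_n)$ tame}
 \quad\Longrightarrow\quad p_n=r_n=0\ \text{ for large }n.
\end{equation}

\subsection{The finite Verblunsky case}\label{ss:finite}

\begin{lemma}\label{lem:finite}
Let $Q$ be monic of degree $m\ge2$, with $Q(0)\ne0$ and at least three
nonzero coefficients. For each $n\ge m+2$, at most one operator
\eqref{eq:L}, up to a constant factor, annihilates $z^{n-m}Q$. If $m\ge3$
and such an operator exists for two values $n\ge m+2$, then $Q=(z-a)^m$.
\end{lemma}

\begin{proof}
The last nonzero $\pi_j$ vanishes at $n-m\ge2$, so $\pi_2=0$. Also
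$\pi_1\ne0$, because $\pi_0$ alone cannot annihilate a polynomial with
three terms. After scaling, $\pi_1(x)=x(x-n+m)$ and
$\pi_0(x)=(x-n)\ell(x)$ with $\deg\ell\le1$. For $Q=\sum c_kz^{m-k}$ the
equation becomes
\[
 k\,\ell(n-k)\,c_k=(n-k+1)(m-k+1)c_{k-1},\qquad1\le k\le m.
\]
Thus no $c_k$ vanishes, and the cases $k=1,2$ determine $\ell$.

Put $w_k=(m-k+1)c_{k-1}/(kc_k)$. Then $(n-k+1)w_k$ is an affine function
of $k\in\{1,\dots,m\}$. If this holds for two values of $n$, both $w_k$
and $kw_k$ are affine. For $m\ge3$ this forces $w_k$ to be a constant $w$,
and then $c_k=\binom mkw^{-k}$.
\end{proof}

Hence a functional of finite type with infinitely many $\Phi_n$ of
hypergeometric type belongs to family I, II or III.

\subsection{Reduction to the Gauss equation}\label{ss:gauss}

For a polynomial $P$, define formal series at $0$ and at $\infty$ by
\[
 E^0[P]=\sum_{k\ge0}u(z^{-k}P)z^k,\qquad
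 E^\infty[P]=-\sum_{k<0}u(z^{-k}P)z^k.
\]
For a measure, they are the expansions of
$\int\xi P(\xi)(\xi-z)^{-1}d\mu(\xi)$. With $\bullet\in\{0,\infty\}$, put
\[
 F^\bullet=E^\bullet[1],\qquad E_n^\bullet=E^\bullet[\Phi_n],\qquad
 \widetilde E_n^\bullet=E^\bullet[\Phi_n^*]-h_n.
\]
By \eqref{eq:orth} and \eqref{eq:szego},
\begin{equation}\label{eq:orders}
\begin{aligned}
 E_n^0&=h_nz^n+O(z^{n+1}),&\widetilde E_n^0&=O(z^{n+1}),\\
 E_n^\infty&=\delta_{n+1}h_nz^{-1}+O(z^{-2}),\qquad&
 \widetilde E_n^\infty&=-h_n+O(z^{-1}).
\end{aligned}
\end{equation}
The identity $E^0[P]-E^\infty[P]=P(F^0-F^\infty)$ shows that
$E^\bullet[P]-PF^\bullet$ is a polynomial independent of $\bullet$. Hence
\[
 Y_n^\bullet:=\begin{pmatrix}\Phi_n&E_n^\bullet\\
 \Phi_n^*&\widetilde E_n^\bullet\end{pmatrix}
 =Z_n\begin{pmatrix}1&F^\bullet\\0&1\end{pmatrix}
\]
with a single polynomial matrix $Z_n$. From \eqref{eq:orders} we get
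$\det Z_n=-h_nz^n$ and
\begin{equation}\label{eq:H}
 Y_n^0=H_n^0\diag(1,z^n),\qquad Y_n^\infty=H_n^\infty\diag(z^n,1),
\end{equation}
where $H_n^0$ is invertible over $\C[[z]]$ and $H_n^\infty$ over
$\C[[z^{-1}]]$.

We call $u$ \emph{semiclassical} if there are rational functions $v,\eta$
such that
\begin{equation}\label{eq:semi}
 (\vt+v)F^0=\eta,\qquad(\vt+v)F^\infty=\eta.
\end{equation}
The function $v$ is unique. Otherwise $F^0$ and $F^\infty$ would be
expansions of one rational function, whose denominator $P$ would satisfy
$u(z^{-k}P)=0$ for all $k$, contrary to quasi-definiteness. Since
$(F^0)_*=1-F^\infty$, reflection of \eqref{eq:semi} and uniqueness give
$v_*=-v$.

\begin{lemma}[The differential system]\label{lem:system}
Put $\mathbf\Phi_n=(\Phi_n,\Phi_n^*)^{\mathsf T}$ and
$\mathbf E_n^\bullet=(E_n^\bullet,\widetilde E_n^\bullet)^{\mathsf T}$.
\begin{enumerate}
\item[\textup{(i)}] If \eqref{eq:semi} holds, there is a tame sequence of
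matrices $M_n$ such that $\vt\mathbf\Phi_n=M_n\mathbf\Phi_n$ and
$(\vt+v)\mathbf E_n^\bullet=M_n\mathbf E_n^\bullet$.
\item[\textup{(ii)}] If $\vt\mathbf\Phi_n=M_n\mathbf\Phi_n$ for infinitely
many $n$, with $(M_n)$ tame, then $u$ is semiclassical. In particular,
this is so if $\vt\Phi_n/\Phi_n$ is tame along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $M,v,\eta$ and either choice of $\bullet$, the relations
\begin{align}
 Z_n^{-1}(MZ_n-\vt Z_n)&=\begin{pmatrix}0&\eta\\0&v\end{pmatrix},
 \label{eq:gauge1}\\
 (Y_n^\bullet)^{-1}(MY_n^\bullet-\vt Y_n^\bullet)
 &=\begin{pmatrix}0&\eta-(\vt+v)F^\bullet\\0&v\end{pmatrix}
 \label{eq:gauge2}
\end{align}
are equivalent.

For (i), define $M_n$ by \eqref{eq:gauge1}. Then \eqref{eq:gauge2} gives
the two systems. In $\C\setminus\{0\}$ the poles of $M_n$ are bounded, with
multiplicity, by those of $v$ and $\eta$. At $0$ and $\infty$ they have
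bounded order by \eqref{eq:gauge2} and \eqref{eq:H}.

For (ii), the left side of \eqref{eq:gauge1} with $M=M_n$ has zero first
column, so it defines $v_n$ and $\eta_n$. Taking traces shows that
$v_n=\operatorname{tr}M_n-n$ is tame. By \eqref{eq:gauge2} and
\eqref{eq:H}, the series $\eta_n-(\vt+v_n)F^\bullet$ vanishes at $\bullet$
to order at least $n-O(1)$. Thus $\eta_n$ has poles of bounded order at
$0$ and $\infty$. Its other poles are bounded by those of $M_n$, so
$(\eta_n)$ is tame.

Clearing denominators, we obtain polynomials $\sigma\ne0,\tau,\rho$ of
bounded degree for which both series
$\sigma\vt F^\bullet+\tau F^\bullet+\rho$ vanish to any prescribed order.
These conditions define a decreasing chain of subspaces of a
finite-dimensional space. The chain stabilizes, so for large $n$ both
series are zero. The last assertion follows because $\vt\Phi_n=r\Phi_n$
implies $\vt\Phi_n^*=(n-r_*)\Phi_n^*$.
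\end{proof}

\begin{proposition}\label{prop:gauss}
Let $u$ be semiclassical and of infinite type, and suppose that
$L_n\Phi_n=0$, with $L_n$ as in \eqref{eq:L}, for all $n$ in an infinite
set $\mathcal N$. Then $s=v(0)$ is finite and nonzero. For large
$n\in\mathcal N$ we have $\delta_n\ne0$, and $L_n$ is a constant multiple
of
\[
 \G_n(s,\bar s+j_n,\zeta_n),\qquad\zeta_n\ne0.
\]
Here $(j_n)$ is a bounded sequence of positive integers, and $j_n=1$ if
$\delta_{n+1}\ne0$. Moreover $L_n^vE_n^\bullet=0$, where $L_n^v$ is
obtained from $L_n$ by replacing $\vt$ with $\vt+v$.
\end{proposition}

\begin{proof}
Write $L_n=\mathsf a\vt^2+\mathsf b\vt+C_n$, where $\mathsf a=A_n/z^2$ and
$\mathsf b=B_n/z-\mathsf a$. The first row of
$\mathsf a(\vt M_n+M_n^2)+\mathsf bM_n+C_nI$ is tame and annihilates
$\mathbf\Phi_n$. By \eqref{eq:indep} it vanishes for large $n$, and so
$L_n^vE_n^\bullet=0$. The series $E_n^\infty$ is nonzero, since otherwise
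$\Phi_{n+k}=z^k\Phi_n$ for all $k$. Let $j_n\ge1$ be its order of
vanishing at $\infty$. By \eqref{eq:orders}, $j_n=1$ if
$\delta_{n+1}\ne0$.

Suppose that $v$ has a pole at $0$, and hence at $\infty$. At either point
the leading term of $(\vt+v)^iE_n^\bullet$ is that of $v^iE_n^\bullet$.
Therefore $\mathsf b/\mathsf a$ or $C_n/\mathsf a$ has a pole there. At
$0$ this requires $z^2\mid A_n$, and at $\infty$ it requires
$\deg A_n\le1$, a contradiction. So $s=v(0)$ is finite and
$v(\infty)=-\bar s$.

Comparing leading terms in $L_n^vE_n^\bullet=0$, we see that the last
nonzero $\pi_j$ vanishes at $n+s$, and the first at $-\bar s-j_n$. For
large $n$ this gives $\pi_2=0$. Neither $\pi_0$ nor $\pi_1$ is zero, since
$\Phi_n$ has more than two terms for large $n$. Their roots are
$n,-\bar s-j_n$ and $0,n+s$, respectively, which is the asserted form.

The order of $\Phi_n$ at $0$ is $0$ or $n+s$. The second value would give
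$\delta_k=0$ for $-s<k\le n$, which fails for large $n$. Hence
$\delta_n\ne0$. It follows that $s\ne0$, because
$P_n(z;0,j_n,\zeta_n)=z^n$.

Finally, write $M_n=(m_{ik})$. If $m_{12}=0$, the equations for $\Phi_n$
and $E_n^0$ give $m_{11}(0)=0$ and $m_{11}(0)=n+s$, which is impossible
for large $n$. Thus $m_{12}\ne0$. The relation
$m_{12}\widetilde E_n^\infty=(\vt+v-m_{11})E_n^\infty$ shows that $m_{12}$
vanishes at $\infty$ to order at least $j_n-O(1)$. Tameness now bounds
$j_n$.
\end{proof}

\subsection{Classification of the positive measures}\label{ss:positive}

In this subsection $\mu$ satisfies condition (a) of
Theorem~\ref{thm:positive}. The index $n$ runs through degrees in which
\eqref{eq:DE} holds, and we pass to subsequences without changing the
notation. Our first goal is the following statement.

\begin{proposition}\label{prop:analytic}
We have $h=\lim h_n>0$, the function $f=\lim\Phi_n^*$ has a rational
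logarithmic derivative, and the singular part of $\mu$ has finite support.
\end{proposition}

Reflection of \eqref{eq:L} gives
$\sum_jz^j\bar\pi_j(n-\vt)\Phi_n^*=0$. This equation has the form
$\Lambda(x^{(n)},1/n)\Phi_n^*=0$, where $x^{(n)}\in\C^5$ is a unit vector
and
\begin{equation}\label{eq:Lambda}
 \Lambda(x,\varepsilon)=\vt(x_1+x_2\vt)+z(1-\varepsilon\vt)(x_3+x_4\vt)
 +x_5z^2(1-\varepsilon\vt)(1-\varepsilon-\varepsilon\vt).
\end{equation}
We write $\Lambda(x,\varepsilon)=\sum_ix_i\Lambda_i(\varepsilon)$ and
assume that $x^{(n)}\to x$. The argument depends on whether the limit
operator $\Lambda(x,0)$ still has order two.

\subsubsection{The nondegenerate limit}

\begin{proof}[Proof of Proposition~\ref{prop:analytic} when $x_2\ne0$]
Write $\Phi_n^*=\sum b_kz^k$. By \eqref{eq:Lambda}, there are $C$ and
$k_0\ge2$, independent of $n$, such that
\[
 |b_k|\le\frac Ck\bigl(|b_{k-1}|+|b_{k-2}|\bigr),\qquad k_0\le k\le n.
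\]
Hence the polynomials $\Phi_n^*/\max_{k<k_0}|b_k|$ converge, along a
subsequence, locally uniformly in $\C$ to a nonzero entire function. By
Hurwitz's theorem it does not vanish at $0$. Since $b_0=1$, the
polynomials $\Phi_n^*$ themselves converge to an entire function $f$.

By (P1), $d\mu=h|f|^{-2}d\varphi/2\pi$ outside the finitely many zeros of
$f$ on $\T$. The support of $\mu$ is infinite, so $h>0$. Integrability
then shows that $f$ has no zeros on $\T$, and so none in $\overline\D$.

It follows that $f$ is orthogonal in $L^2(\mu)$ to $z^k$ for all $k\ge1$.
Thus $f-\Phi_n^*$ is orthogonal to $z,\dots,z^n$. If $f_n$ is the Taylor
polynomial of $f$ of degree $n$, we obtain
\[
 \|f-\Phi_n^*\|_{L^2(\mu)}\le\|f-f_n\|_{L^2(\mu)}=O(2^{-n}).
\]
In particular, the Taylor coefficients of $f-\Phi_n^*$ are $O(2^{-n})$.

Consider any $5\times5$ minor of the matrix of Taylor coefficients of the
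five functions $\Lambda_i(\varepsilon)f$. It is a polynomial in
$\varepsilon$. At $\varepsilon=1/n$ it is $O(2^{-n})$, because the same
minor for $\Phi_n^*$ vanishes. So it is identically zero. Consequently,
for every integer $N\ge1$ there is $y\ne0$ with $\Lambda(y,1/N)f=0$.

Suppose that $\vt f/f$ is not rational. Eliminating $\vt^2f$ gives
$\Lambda(y,1/N)=p(z)\Lambda(x,0)$ with a nonzero polynomial $p$. Let
$z^d\pi(\vt)$ be the term of highest degree in $z$ of $\Lambda(x,0)$, and
choose $N$ with $\pi(N)\ne0$. Every term of positive degree in
$\Lambda(y,1/N)$ contains the factor $1-\vt/N$, so $d+\deg p=0$. Then
$\vt(x_1+x_2\vt)f=0$, and $f$ is a polynomial. This is a contradiction.
\end{proof}

\subsubsection{The degenerate limit}

Assume now that $x_2=0$. Write
$\Lambda(x^{(n)},1/n)=\mathsf a_n\vt^2+\mathsf b_n\vt+\mathsf c_n$. The
coefficients are polynomials of degree at most two,
$\mathsf a_n\not\equiv0$, and
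\begin{equation}\label{eq:degenerate}
 \mathsf a_n\to0,\qquad
 (\mathsf b_n,\mathsf c_n)\to(x_1+x_4z,\ x_3z+x_5z^2)\ne(0,0).
\end{equation}
We pass to the Liouville normal form by setting, locally,
\[
 R_n=\frac{\mathsf b_n}{2\mathsf a_n},\qquad
 V_n=\frac{\mathsf c_n}{\mathsf a_n}-R_n^2-\vt R_n,\qquad
 w_n=\Phi_n^*\exp\int R_n\frac{dz}z.
\]
Then $\vt^2w_n+V_nw_n=0$. On an arc of $\T$ without zeros of
$\mathsf a_n$, the function $w_n$ does not vanish. With primes now
denoting $d/d\varphi$,
\begin{equation}\label{eq:normal}
 w_n''=V_nw_n,\qquad d\mu_n=e^{\psi_n}|w_n|^{-2}d\varphi,\qquad
 \psi_n'=i\bigl(R_n-(R_n)_*\bigr).
\end{equation}
We may multiply $w_n$ by a constant, which changes $\psi_n$ by an additive
constant.

Let $(r_n)$ be any tame sequence. Normalizing numerators and denominators,
we find a subsequence along which either $r_n\equiv0$, or $r_n/\lambda_n$
converges to a nonzero rational function, locally uniformly outside a
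finite set, with $\lambda_n>0$ converging in $[0,\infty]$. We call the
subsequence \emph{large} if $\lambda_n\to\infty$. Otherwise $r_n$ itself
converges outside a finite set. We make this extraction for $R_n$, $V_n$,
$R_n-(R_n)_*$ and $V_n-(V_n)_*$.

\begin{lemma}\label{lem:large}
At least one of the sequences $V_n$ and $R_n-(R_n)_*$ is large.
\end{lemma}

\begin{proof}
Suppose that neither is. If $R_n$ were not large, then
$\mathsf b_n,\mathsf c_n\to0$, contrary to \eqref{eq:degenerate}. So
$R_n/\lambda_n\to R\not\equiv0$ with $\lambda_n\to\infty$, and $R=R_*$.
Since $R^2=\lim\mathsf c_n/(\lambda_n^2\mathsf a_n)$, the degree of $R$ is
at most one.

Take an annulus in $\D$, centered at $0$, on which $V_n$ and
$R_n/\lambda_n$ converge uniformly. After normalizing their initial data,
the $w_n$ converge on its universal cover to a nonzero holomorphic
function. Hence there is a circle in the annulus on which
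$\vt w_n/w_n=R_n+\vt\Phi_n^*/\Phi_n^*$ is bounded. On this circle $R$ is
the uniform limit of $-\vt\Phi_n^*/(\lambda_n\Phi_n^*)$. These functions
are holomorphic in $\D$ and vanish at $0$, so $R(0)=0$. Then also
$R(\infty)=0$, which is impossible for a nonzero function of degree at
most one.
\end{proof}

Call a point of $\T$ \emph{regular} if it has a neighborhood on which
$\mu$ either vanishes or has a density bounded above and below by positive
constants.

\begin{lemma}[Piecewise regularity]\label{lem:regular}
All but finitely many points of $\T$ are regular.
\end{lemma}

\begin{proof}
Put $\alpha_n=|\re\sqrt{V_n}|$. After deleting a finite subset of $\T$ and
passing to a subsequence, the following hold on every compact arc $I$ in
the remaining set.
\begin{enumerate}
\item[(1)] For large $n$, $\mathsf a_n$ has no zeros on $I$. Each of
$V_n$, $\im V_n$, $\psi_n'$ either vanishes identically or, after division
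by positive constants, converges with all derivatives to a zero-free
function.
\item[(2)] Each of $\psi_n'$, $\psi_n'+2\alpha_n$, $\psi_n'-2\alpha_n$ is
uniformly bounded, or tends uniformly to $+\infty$ or to $-\infty$.
\end{enumerate}
Property (1) follows from the extraction above. The functions in (2)
belong to one semialgebraic family in the variable $\tan(\varphi/2)$. By
the monotonicity and cell decomposition theorems~\cite[Chapter~3]{vdD},
they are piecewise monotone with a bounded number of pieces. We may assume
that the break points converge and, by Helly's theorem, that between the
limiting break points the functions converge pointwise to monotone
functions with values in $[-\infty,\infty]$. We delete the limiting break
points and the points where a limit passes from finite to infinite values.
This gives (2).

It suffices to show that the interior of each such $I$ contains at most
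three irregular points. This is a statement about $\mu$, so further
subsequences may depend on the interval. We use two observations.

\smallskip\noindent\emph{Comparison.}
Suppose that $d\mu_n\asymp e^{\chi_n}d\sigma_n$ on an open interval $J$.
Suppose also that $\sigma_n(J')\asymp|J'|$ for every subinterval $J'$ and
large $n$, with constants independent of $J'$. If $\chi_n'$ is bounded,
then $\mu_n(J')\asymp c_n|J'|$ with $(c_n)$ bounded, so every point of $J$
is regular. If $\chi_n'\to+\infty$ uniformly, then
$\mu_n(J')=o(\mu_n(J''))$ for disjoint compact subintervals with $J'$ to
the left of $J''$. Hence $\mu(J)=0$. The same holds if
$\chi_n'\to-\infty$.

\smallskip\noindent\emph{Monotonicity.}
The function $K_n=\im(\bar w_nw_n')$ satisfies
\begin{equation}\label{eq:green}
 K_n'=(\im V_n)|w_n|^2,\qquad(\arg w_n)'=K_n|w_n|^{-2}.
\end{equation}
Suppose that, on a compact interval, $K_n\not\equiv0$ and $|w_n|^2$ is
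bounded and converges weakly to a function that is positive almost
everywhere. By (1), $K_n=p_n+q_nH_n$, where $p_n,q_n$ are real constants
and $H_n$ converges uniformly to a strictly monotone function. Put
$\kappa_n=|p_n|+|q_n|$. Along a subsequence, $K_n/\kappa_n$ converges
uniformly to a continuous function $K$ with at most one zero. Away from
that zero, $\arg w_n$ is strictly monotone and
\begin{equation}\label{eq:phase}
 d\mu_n\asymp\kappa_n^{-1}e^{\psi_n}\,|d\arg w_n|.
\end{equation}

\smallskip\noindent\emph{Case 1: $V_n$ is not large.}
By Lemma~\ref{lem:large}, $\psi_n'$ tends uniformly to $+\infty$ or to
$-\infty$; assume the former, the latter being symmetric. After
normalization, $w_n\to w$ in $C^1(I)$, where $w$ is a nonzero solution of
the limit equation. Its zeros are simple and finite in number. By
comparison, $\mu$ vanishes in the interior of $I$ away from them.

Let $\varphi_1$ be an interior zero and $J_1$ a small interval around it.
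For large $n$, the real part of $w_n/w'(\varphi_1)$ is strictly increasing
on $J_1$, and the values of $w_n$ at the two endpoints point in nearly
opposite directions. Thus $K_n\not\equiv0$, and the monotonicity
observation applies on $I$. If $K(\varphi_1)\ne0$, then $\arg w_n$ is
monotone on $J_1$, and its variation there lies between $\pi/2$ and
$2\pi$. If $\varphi_1<\varphi_2$ are two such zeros, \eqref{eq:phase}
gives $\mu_n(J_1)=o(\mu_n(J_2))$, so $\varphi_1$ is regular. Only the last
such zero and the possible zero of $K$ can be irregular.

\smallskip\noindent\emph{Case 2: $V_n$ is large.}
By (1), $V_n(I)$ either avoids the negative real axis or lies in it. So
$V_n$ has a smooth square root $k_n$ with $\re k_n=\alpha_n\ge0$. For
suitable $\lambda_n\to\infty$, the functions $k_n/\lambda_n$ converge with
all derivatives to a zero-free function. Let $\xi_n'=k_n$. Since
$\re\xi_n$ is monotone and
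$\int_I|k_n^{-1/2}(k_n^{-1/2})''|\to0$, the Liouville--Green theorem
\cite[Chapter~6, Theorem~11.1]{Olver} provides solutions with
\[
 w_\pm=k_n^{-1/2}e^{\pm\xi_n}(1+o(1)),\qquad
 w_\pm'=\pm k_n^{1/2}e^{\pm\xi_n}(1+o(1)),
\]
uniformly on $I$. Write $w_n=c_+w_++c_-w_-$. The functions
$\rho_n=|c_+/c_-|e^{2\re\xi_n}$, with values in $[0,\infty]$, are
nondecreasing. We may assume that they converge pointwise to a function
$\rho$. Then $I$ splits into at most three intervals, on which $\rho<1$,
$\rho=1$ and $\rho>1$.

On compact subintervals of the first and of the third,
$|w_n|\asymp c_ne^{\mp\re\xi_n}$ with constants $c_n$. Hence
$d\mu_n\asymp e^{\chi_n}d\varphi$ with $\chi_n'=\psi_n'\pm2\alpha_n$. By
(2) and comparison, the interior points of these two intervals are
regular.

Let $J$ be a nondegenerate compact subinterval of the second. There
$\rho_n\to1$ uniformly, so $\int_J\alpha_n\to0$ and
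$k_n/\lambda_n\to i\beta$ with $\beta$ real and zero-free. After
multiplying $w_n$ by a constant, we have uniformly on $J$
\begin{equation}\label{eq:cos}
 w_n=|\beta|^{-1/2}(\cos\gamma_n+o(1)),\qquad
 w_n'=-\lambda_n\beta|\beta|^{-1/2}(\sin\gamma_n+o(1)),
\end{equation}
where $\gamma_n$ is real and $\gamma_n'=\im k_n$. Therefore $|w_n|^2$
converges weakly to $1/(2|\beta|)$. By \eqref{eq:cos}, $\re w_n$ has
exactly one zero between consecutive points at which
$\gamma_n\in\pi\mathbb Z$. As $w_n$ does not vanish, $K_n\not\equiv0$, and
the monotonicity observation applies on $J$.

On a compact interval $J'\subset J$ avoiding the zero of $K$, the
variation of the monotone function $\arg w_n$ is $\pi$ times the number of
zeros of $\re w_n$, up to $O(1)$. It thus equals
$\lambda_n\bigl(\int_{J'}|\beta|+o(1)\bigr)$. We apply comparison to
\eqref{eq:phase}, with $d\sigma_n=|d\arg w_n|/\lambda_n$ and
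$\chi_n'=\psi_n'$. It shows that at most one interior point of $J$ is
irregular. Since $J$ is arbitrary, the same holds for the second interval.
Adding the two division points, we get at most three irregular points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic} when $x_2=0$]
By Lemma~\ref{lem:regular}, the singular part of $\mu$ has finite support.
As $\mu$ has infinite support, there is an open arc $I$ on which
$d\mu\ge c\,d\varphi$ with $c>0$.

Suppose that $h_n\to0$. The function $U_n=\log(h_n^{-1/2}|\Phi_n^*|)$ has
mean value $\lambda_n=-\frac12\log h_n\to\infty$ on $\T$. Since
\[
 \int_\T e^{-2U_n}\frac{d\varphi}{2\pi}=1,\qquad\int_\T e^{2U_n}d\mu=1,
\]
the integrals $\int_\T U_n^-d\varphi$ and $\int_IU_n^+d\varphi$ are
bounded. Hence $U_n\,d\varphi/(2\pi\lambda_n)$ converges weakly, along a
subsequence, to a probability measure $\sigma$ with $\sigma(I)=0$. By the
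Schwarz formula,
\[
 \frac{\vt\Phi_n^*}{\lambda_n\Phi_n^*}\longrightarrow
 G(z)=\int\frac{2\xi z}{(\xi-z)^2}\,d\sigma(\xi)
\]
locally uniformly in $\D$. The function $G$ is not identically zero,
because $\sigma$ is not the Lebesgue measure. It continues analytically
across $I$ to the exterior of the disk, and $G(\infty)=0$.

The bound $|\vt\Phi_n^*/\Phi_n^*|\le n|z|/(1-|z|)$ shows that
$\lambda_n/n$ is bounded; assume that $\lambda_n/n\to\kappa$. The five
functions $\Lambda_i(1/n)\Phi_n^*/\Phi_n^*$ are linearly dependent. After
division by $\lambda_n,\lambda_n^2,1,\lambda_n,1$, they converge to
\[
 G,\qquad G^2,\qquad z(1-\kappa G),\qquad zG(1-\kappa G),\qquad
 z^2(1-\kappa G)^2.
\]
These limits therefore satisfy a linear relation with coefficients
$y_1,\dots,y_5$, not all zero, and the relation persists near $\infty$.
Letting $z\to\infty$ gives $y_5=0$ and then $y_3=0$. Dividing by $G$ and
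letting $z\to\infty$ again gives $y_4=0$, then $y_1=0$, and finally
$y_2=0$. This is a contradiction.

Thus $h>0$. By (P2) and \eqref{eq:degenerate}, $f$ satisfies the
nontrivial equation $(x_1+x_4z)\vt f+(x_3z+x_5z^2)f=0$. Hence $\vt f/f$ is
rational.
\end{proof}

\subsubsection{Identification of the measure}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Table~\ref{tab:main} and (P1) show that (c) implies (b), and (b) implies
(a). Assume (a). If $\mu$ is of finite type, (c) follows from
Lemma~\ref{lem:finite} and \eqref{eq:core}. Suppose that $\mu$ is of
infinite type.

\smallskip\noindent\emph{The measure is semiclassical.}
Let $g=\vt f/f$ and $v=g-g_*$, which are rational by
Proposition~\ref{prop:analytic}. Outside a finite set, $\mu$ has the
analytic density $h/(ff_*)$, which is annihilated by $\vt+v$. A
distribution of finite support is annihilated by multiplication by a
suitable polynomial. Hence $p\,\vt\mu+(pv)\mu=0$ on $\T$ for some
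polynomial $p\ne0$ such that $pv$ is a polynomial. The Fourier series of
$\mu$ is $F^0-F^\infty$, so $p(\vt+v)F^0=p(\vt+v)F^\infty$. Both sides
must be a Laurent polynomial, which proves \eqref{eq:semi}.

\smallskip\noindent\emph{The density.}
By Proposition~\ref{prop:gauss}, along a subsequence
$L_n=\G_n(s,t,\zeta_n)$, where $s\ne0$ and $t=\bar s+j$ with a fixed
$j\ge1$. Since $\Phi_n^*\to f$, the first formula in \eqref{eq:ends} shows
that $\zeta_n$ has a finite limit $\zeta$ and that
\[
 f=(1-\bar\zeta z)^{-\bar s}.
\]
Here $\zeta\ne0$ because $v(0)\ne0$, and $|\zeta|\le1$ because $f$ is
holomorphic and zero-free in $\D$. If $|\zeta|=1$, integrability of
$|f|^{-2}$ gives $\re s>-\frac12$. The relations $L_n^vE_n^\bullet=0$ say
that
\[
 y_n^\bullet=(1-\bar\zeta z)^{-\bar s}(1-\zeta/z)^{-s}E_n^\bullet
\]
are local solutions of $L_ny=0$. They can therefore be singular only at
$0$, $\zeta_n$ and $\infty$.

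\smallskip\noindent\emph{Exclusion of atoms.}
Suppose that $\mu(\{\omega\})>0$. As $r\uparrow1$,
\[
 (1-r)E_n^0(r\omega)\to\Phi_n(\omega)\mu(\{\omega\})\ne0.
\]
So $|y_n^0(r\omega)|$ grows like $(1-r)^{-1}$ if $\omega\ne\zeta$, and
like $(1-r)^{-1-2\re s}$ if $\omega=\zeta$. In both cases it is unbounded.
Hence $\zeta_n=\omega$ for all large $n$, and $\zeta=\omega$.

Now $\re s>-\frac12$, $\re t>0$ and $s+t=2\re s+j>0$. Thus
$\Phi_n=P_n(z;s,t,\zeta)$. Vandermonde's identity, and the differential
equation at $z=\zeta$, give
\[
 |\Phi_n(\zeta)|=\Bigl|\frac{(s+t)_n}{(t)_n}\Bigr|\asymp n^{\re s},\qquad
 \frac{\vt\Phi_n(\zeta)}{\Phi_n(\zeta)}=\frac{nt}{s+t}.
\]
The left side of (P3) equals
$h_n^{-1}|\Phi_n(\zeta)|^2\,nj/(s+t)\asymp n^{1+2\re s}$. This tends to
infinity, a contradiction. Therefore $d\mu=h|f|^{-2}d\varphi/2\pi$.

\smallskip\noindent\emph{Location of $\zeta$.}
Suppose that $|\zeta|<1$. For large $n$ we have $\zeta_n\ne1/\bar\zeta$,
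so $(1-\bar\zeta z)^{-\bar s}E_n^\infty$ is holomorphic at $1/\bar\zeta$.
Since $E_n^\infty$ is holomorphic there and not identically zero, $s$ is
an integer. If $s<0$, then $\mu$ is of finite type by (P1), which is
excluded. If $s>0$, the density is a trigonometric polynomial of degree
$s$. Then $z^sE_n^\infty$ is a nonzero polynomial of degree less than $s$,
and it cannot vanish to order $s$ at $1/\bar\zeta$. Hence $|\zeta|=1$ and
$\mu=\nu_{\bar s,\zeta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For $\nu_{q,\zeta}$ and for the weights $|z^m-a|^{-2}$, the operators in
Table~\ref{tab:main} work in every degree and have a fixed leading
coefficient. By Theorem~\ref{thm:positive}, it remains to consider
family III and family I with $m\ge2$. In both, the operator is unique for
large $n$ by Lemma~\ref{lem:finite}. In family III its leading coefficient
is $z(\kappa_nz-2ab(a+b))$, whose zeros vary with $n$. In family I it is
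$A=z(z-a)$, and we must examine the degrees below $m$.

Put $b=1/\bar a$. By \eqref{eq:szego}, $z\Phi_{m-1}$ is proportional to
$(z-a)^m-(a/b)^m(z-b)^m$. Its zeros are simple and different from $a$ and
$b$. At the $m-1$ zeros of $\Phi_{m-1}$ we find
\[
 \frac{\Phi_{m-1}''}{\Phi_{m-1}'}=r(z):=
 \frac{m-1}{z-a}+\frac{m-1}{z-b}-\frac2z.
\]
An equation with leading coefficient $A$ exists if and only if $Ar+B$
vanishes at these points for some $B$ of degree at most one. The function
$Ar+B$ has a pole at $b$ and a numerator of degree at most two, so this
requires $m\le3$. For $m\le3$ it is achieved by interpolation, and degree
one imposes no condition.
\end{proof}

\subsection{Classification of the quasi-definite functionals}\label{ss:qd}

Without positivity, we replace Proposition~\ref{prop:analytic} by an
algebraic argument. Its conclusion parallels Hahn's results on the real
line~\cite{Hahn}.

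\begin{lemma}\label{lem:semi}
If $u$ is of infinite type and $\Phi_n$ is of hypergeometric type for all
large $n$, then $u$ is semiclassical.
\end{lemma}

\begin{proof}
Suppose that it is not. By Lemma~\ref{lem:system}(ii), only finitely many
$\Phi_m$ have the form $(z-a)^m$. Only finitely many are binomials. By
Lemma~\ref{lem:finite}, for large $m$ a nonzero $\delta_m$ cannot be
followed by three zero terms.

Iterating \eqref{eq:szego} gives
$\Phi_{n+k}=p_{n,k}\Phi_n+r_{n,k}\Phi_n^*$, where $p_{n,k}$ is monic of
degree $k$, $\deg r_{n,k}<k$ and $r_{n,k}(0)=\delta_{n+k}$. These
polynomials form a row of a transfer matrix whose determinant is a nonzero
multiple of $z^k$. So they are coprime if $\delta_{n+k}\ne0$. Their ratio
is unchanged by a step with $\delta_{n+k}=0$. Consequently, for large $n$,
\begin{equation}\label{eq:growth}
 \deg(r_{n,k}/p_{n,k})\ge k-2\qquad(k\ge3).
\end{equation}

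Fix a nonprincipal ultrafilter on the integers $n\ge1$, and form the
ultrapower of the differential field $(\C(z),\vt)$. The classes of tame
sequences form the subfield $K=\Bbbk(z)$, where $\Bbbk$ is the ultrapower
of $\C$. Let $\phi_k$ be the class of $(\Phi_{n+k})_n$ and $\phi_0^*$ that
of $(\Phi_n^*)_n$. By \eqref{eq:indep}, $H=K\phi_0+K\phi_0^*$ is a plane,
and it contains every $\phi_k$. The differential equations and their
reflections show that $W=H+K\vt\phi_0+K\vt\phi_0^*$ and its subspaces
$N_k=K\phi_k+K\vt\phi_k$ are stable under $\vt$. By
Lemma~\ref{lem:system}(ii), neither $H$ nor any line $K\phi_k$ is stable.
Hence $\dim N_k=2$ and $N_k\ne H$.

We now use a standard fact on differential modules. The stable lines in a
finite-dimensional differential module over $K$ have generators in a
single finite-dimensional $\Bbbk$-space. Indeed, their span has a basis
$e_i$ with $\vt e_i=a_ie_i$. We can rescale it so that $a_i=a_j$ whenever
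$a_i-a_j=\vt g/g$ for some $g\in K$. If $\sum g_ie_i$ spans a stable line,
then $a_i+\vt g_i/g_i$ has the same value for all nonzero $g_i$. The
corresponding $a_i$ are then equal, so the ratios of these $g_i$ are
constant.

Apply this to the stable lines $\bigwedge^2N_k\subset\bigwedge^2W$. They
have generators $\omega_k$ whose coordinates, in a fixed basis, have
degree bounded independently of $k$. Write $\phi_k=p_k\phi_0+r_k\phi_0^*$.
Then
\[
 p_k\,\phi_0\wedge\omega_k+r_k\,\phi_0^*\wedge\omega_k=0,
\]
and the two exterior products are not both zero, since $N_k\ne H$. Thus
$r_k/p_k$ has degree bounded independently of $k$. This contradicts
\eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qd}]
Table~\ref{tab:main} gives sufficiency, and Lemma~\ref{lem:finite} settles
necessity for finite type. Let $u$ be of infinite type. By
Lemma~\ref{lem:semi} and Proposition~\ref{prop:gauss}, $\delta_n\ne0$ for
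all large $n$, and therefore $j_n=1$. With $q=\bar s\ne0$, we obtain
\[
 \G_n(\bar q,q+1,\zeta_n)\Phi_n=0,\qquad\zeta_n\ne0,
\]
for all large $n$.

\smallskip\noindent\emph{Case 1: $q$ is not a negative integer.}
The Szeg\H{o} recurrence reads
$a_{n+1,k}=a_{n,k-1}+\delta_{n+1}\overline{a_{n,n-k}}$. For $1\le k\le5$,
insert \eqref{eq:ends} and divide by the nonzero number
\[
 \delta_{n+1}\frac{(q+1)_{k-1}}{k!}\,
 \frac{\ff{n}{k-1}}{\ff{(n+\bar q)}{k}}.
\]
The result, which is also true for $k=0$, is
\[
 (n+1)(q+k)\zeta_{n+1}^{-k}
 =\gamma k\,\zeta_n^{-k}+q(n+1-k)\bar\zeta_n^{\,k},\qquad
 \gamma=\frac{(n+\bar q)\zeta_n\delta_n}{\delta_{n+1}}\ne0.
\]
The difference of the two sides satisfies a linear recurrence of order six
in $k$ with constant coefficients. So it vanishes for all $k\ge0$. The
sequences $\lambda^k$ and $k\lambda^k$, $\lambda\ne0$, are linearly
independent. The terms without the factor $k$ give
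$\zeta_{n+1}^{-1}=\bar\zeta_n$, and the remaining terms give
$\bar\zeta_n=\zeta_n^{-1}$. Thus $\zeta_n=\zeta\in\T$ and
$\Phi_n=P_n(z;\bar q,q+1,\zeta)$ for large $n$. The inverse recurrence
extends this to all $n$, and $|\delta_n|\ne1$ gives $2\re q\ne-n$. This is
family IV.

\smallskip\noindent\emph{Case 2: $q=-m$ with $m\ge1$.}
For large $n$, \eqref{eq:rec} with $k=m-1$ gives $a_{n,m}=0$, and then
$a_{n,k}=0$ for $m\le k<n-m$. So
\begin{equation}\label{eq:lacunary}
 \Phi_n=z^{n-m}Q_n+S_n,\qquad Q_n\text{ monic of degree }m,\quad\deg S_n<m.
\end{equation}
For $m=1$ this is family V. We show that $m\ge2$ is impossible. Let $c_n$
be the coefficient of $z^{m-1}$ in $Q_n$. By \eqref{eq:ends},
\[
 c_n=-\frac{mn\,\zeta_n}{n-m},\qquad
 Q_n(0)=(-\zeta_n)^m\frac{\ff nm}{\ff{(n-m)}{m}}\ne0.
\]
Eliminating $\zeta_n$ gives, for large $n$,
\begin{equation}\label{eq:relation}
 (mn)^m\,\ff{(n-m-1)}{m-1}\,Q_n(0)=\ff nm\,(n-m)^{m-1}c_n^m.
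\end{equation}

We propagate this relation down to $n=m$. In terms of
\eqref{eq:lacunary}, the inverse Szeg\H{o} recurrence is the map
\[
 \Gamma(n,Q,S)=\Bigl(n-1,\ \frac{Q-\delta z^mS_*}{1-|\delta|^2},\
 \frac{S-\delta z^mQ_*}{z(1-|\delta|^2)}\Bigr),\qquad\delta=S(0).
\]
It preserves the degree conditions and the property $Q(0)\ne0$. For $n>m$,
\eqref{eq:lacunary} gives $S_n(0)=\delta_n$, so $\Gamma$ is defined at
$X_n=(n,Q_n,S_n)$. Setting $X_{n-1}=\Gamma(X_n)$ therefore extends
\eqref{eq:lacunary} to all $n\ge m$, with $Q_m(0)\ne0$.

Regard the $X_n$ as points of $\mathbb R^{4m+1}$. Let $\mathcal I$ be the
ideal of polynomials that vanish at $X_n$ for all large $n$. It is
finitely generated, so all its elements vanish at $X_N$ for some large
$N$. If $\Pi\in\mathcal I$, then $(1-|S(0)|^2)^d\,\Pi\circ\Gamma$ belongs
to $\mathcal I$ for a suitable $d$. By downward induction, $\mathcal I$
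vanishes at every $X_n$ with $m\le n\le N$. In particular,
\eqref{eq:relation} holds at $n=m$. For $m\ge2$ its right side is then
zero and its left side is not, a contradiction.

\smallskip\noindent\emph{Description of family V.}
Suppose that $\Phi_n=z^{n-1}Q+\delta_n$ with $Q=z+c_n$, and put
$T_n=(QQ_*-|\delta_n|^2)/h_n$. Then
\[
 h_nz^{n-1}T_n=Q_*\Phi_n-\delta_nz^{-1}\Phi_n^*.
\]
By \eqref{eq:orth} and Hermitian symmetry, $u(z^kT_n)=u_{\rm Leb}(z^k)$
for $|k|<n$. By quasi-definiteness, the equations with $|k|\le1$ determine
$T_n$. So $T_n=T$ is independent of $n$, and $Tu=u_{\rm Leb}$.

Conversely, let $u$ be of infinite type with $Tu=u_{\rm Leb}$. The
coefficient of $z^k$ in $\Phi_n$ is $u(z^{-k}T\Phi_n)$, which vanishes for
$1\le k\le n-2$. For large $n$ we have $\delta_n\ne0$, since otherwise
$\Phi_n$ would have at most two terms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signed}]
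In families I, II, III and V, \eqref{eq:core} and Theorem~\ref{thm:qd}
give $T\,d\mu=d\varphi/2\pi$ for a real trigonometric polynomial $T$.
Since $\mu$ has finite total variation, $1/T$ is integrable. So $T$ has no
zeros on $\T$, and $d\mu=d\varphi/(2\pi T)$ has constant sign. It is
positive because $\mu(\T)=1$.

In family IV, $\re q\ne-\frac12$. If $\re q<-\frac12$, the moments in
\eqref{eq:circular} have modulus comparable to $k^{-1-2\re q}$ and are
unbounded, which is impossible for a finite measure. Hence
$\re q>-\frac12$ and $\mu=\nu_{q,\zeta}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Exceptional degrees.}
By Theorem~\ref{thm:positive}, for a positive measure the set of degrees
in which $\Phi_n$ is of hypergeometric type is either finite or cofinite.
Isolated degrees do occur: \cite[Theorem~4]{BM2} exhibits them for
point-mass modifications of $\nu_q$. Our proof uses compactness and gives
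no bound on their number.

\paragraph{Sparse degrees without positivity.}
Theorem~\ref{thm:qd} and Corollary~\ref{cor:signed} assume the equation in
all large degrees. We have not been able to decide whether infinitely many
degrees suffice there. Lemma~\ref{lem:finite} and
Proposition~\ref{prop:gauss} apply to any infinite set of degrees, but the
proof of Proposition~\ref{prop:analytic} depends on (P1), which is not
available for general quasi-definite functionals.

\end{document}
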